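\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill $\diamondsuit$\vskip .2cm}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\RR}{{\bf R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Transience and the Invariance Principle for Additive Functionals in Lattice Gases with Several Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a finite-range lattice gas on $\ZZ^d$, stationary under a product measure, in which neighboring spins can be interchanged by local moves. It may have any number of conserved quantities, and it need not be reversible, attractive or sectorial. We show that all additive functionals of local mean-zero functions are diffusive if and only if $d\ge 3$ or the flux Jacobian is invertible in some direction. In that case they all obey the invariance principle. For $d=2$, and for $d=1$ under a nondegeneracy condition, we also decide the question for each function separately. The proofs rest on an inequality for lattice shifts, a boundary estimate for harmonic functions, and correctors carried by sound waves.
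\end{abstract}

\section{Introduction}

A lattice gas is a field of spins on $\ZZ^d$ which evolves by local random moves that preserve certain totals, such as the number of particles of each species, or mass and momentum. Suppose the gas is in equilibrium and an observer integrates a local quantity over time. The conservation laws give the observer a long memory, so the integral may or may not have Brownian fluctuations. This paper determines when it does.

We first recall what is known. Kipnis and Varadhan \cite{KV} proved that, for reversible processes, finite limiting variance implies the invariance principle. For symmetric exclusion, Sethuraman and Xu \cite{SX} identified the functions with finite variance, and Kipnis \cite{Kip} found the larger scales of occupation times in $d\le2$. Varadhan \cite{V} replaced reversibility by a sector condition, which fails when the particles have a drift. Further results for reversible and weakly asymmetric systems are in \cite{GJ,GYZ}.

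For exclusion with a drift, all local functions are diffusive in $d\ge3$, by Sethuraman, Varadhan and Yau \cite{SVY}. In low dimensions the answer depends on the density $\rho$. Sepp\"al\"ainen and Sethuraman \cite{SS}, using \cite{S}, proved diffusive bounds and the invariance principle for $d=1$ and $\rho\ne1/2$. Bernardin \cite{B} treated $d=2$, $\rho\neq 1/2$. At $\rho=1/2$ the occupation time is superdiffusive in both dimensions \cite{B,S06}. These papers are the closest to ours. They use duality, attractiveness, or the special form of the exclusion generator, and we know of no corresponding criterion for general driven lattice gases.

The explanation given in \cite{SS} is that a second-class particle, which carries the memory of a disturbance, escapes from the observer when $\rho\ne1/2$. A general lattice gas has no second-class particle. A disturbance splits into several sound waves, which may travel in opposite directions and interact. We show that the right substitute is the linearized hydrodynamic equation. The microscopic functionals are diffusive exactly when that equation is transient (Theorems \ref{main} and \ref{rec}, Corollary \ref{all}).

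The proof has two parts. First, functions in the space $H_{-1}$ are approximated by functions in the range of the generator, with no sector condition (Theorem \ref{dense}). Second, in $d\le2$ there remain linear and quadratic functions of the conserved fields that are not in $H_{-1}$. We remove these by explicit correctors which follow the sound waves away from the origin.

\section{Definitions and Results}

Let $\mathbb S$ be a finite set of spins and $\Lambda_\ell=[-\ell,\ell]^d\cap\ZZ^d$. Configurations are $\eta\in\mathbb S^{\ZZ^d}$, and shifts act by $(\tau_xu)(\eta)=u(\eta_{x+\cdot})$. Fix $R\ge1$ and rates $c\ge0$. On local functions the generator is
$$L=\sum_xL_x,\qquad L_x=\tau_xL_0\tau_{-x},\qquad (L_0u)(\eta)=\sum_{\zeta\in\mathbb S^{\Lambda_R}}c(\eta|_{\Lambda_R},\zeta)\,\big(u(\eta^\zeta)-u(\eta)\big),$$
where $\eta^\zeta$ equals $\zeta$ on $\Lambda_R$ and $\eta$ elsewhere. Let $P$ be a product measure whose one-site marginal $\pi$ has full support. Write $E$, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for its expectation and its $L^2$ inner product and norm. Put
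$$D_0(u)=\tfrac12E\sum_\zeta c(\eta|_{\Lambda_R},\zeta)\big(u(\eta^\zeta)-u(\eta)\big)^2,\qquad D_x(u)=D_0(\tau_{-x}u),\qquad D=\sum_xD_x .$$
For a nearest-neighbor bond $b$, let $\sigma_b$ interchange the two spins on $b$. We assume throughout:

\vskip .2cm
\noindent(H1) $P$ is invariant for $L$.

\noindent(H2) $\sum_b\|\sigma_bu-u\|^2\le C\,D(u)$ for all local $u$.
\vskip .2cm

\noindent Condition (H2) holds if every interchange can be carried out by a bounded number of nearby moves or their inverses. For simple exclusion it follows from irreducibility of the symmetrized jump law.

Let $\eta(t)$ be the process started from $P$. Local functions form a core for $L$ in $L^2(P)$ \cite{Lig}. The same holds for the adjoint $L^*$, which is again a finite-range generator. By (H1), $D(u)=-\la u,Lu\ra$. By (H2) and the Hewitt--Savage law, the process is ergodic, also along integer times. Let $S_x$ be the symmetric operator with quadratic form $-D_x$, so that $S=\sum_xS_x=(L+L^*)/2$.

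We next describe the conserved quantities. A function $\phi$ on $\mathbb S$ is {\it conserved} if no move of positive rate changes $\sum_x\phi(\eta_x)$. Let $\phi=(\phi_1,\dots,\phi_n)$ be an orthonormal basis of the mean-zero conserved functions in $L^2(\pi)$. For $\theta\in\RR^n$, let $E^\theta$ be expectation under the product measure with marginal proportional to $e^{\theta\cdot\phi}\pi$. For local $f$ define
$$f'=\nabla_\theta E^\theta f\,\big|_{\theta=0}=\sum_x\la f,\phi(\eta_x)\ra\in\RR^n .$$
For $G:\ZZ^d\to\RR^n$ put $\Phi(G)=\sum_xG(x)\cdot\phi(\eta_x)$ and $\nabla_iG(x)=G(x+e_i)-G(x)$. The change of $\phi$ in each move is the divergence of a flow inside the cube of that move. Hence there are local mean-zero $\RR^n$-valued currents $W_1,\dots,W_d$ such that, for $G\in\ell^2$,
\begin{equation}\label{cur}
L\Phi(G)=\sum_{x,i}\nabla_iG(x)\cdot\tau_xW_i,\qquad D(\Phi(G))\le C\|\nabla G\|^2 .
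\end{equation}
Write
\begin{equation}\label{jac}
W_i=V_i\,\phi(\eta_0)+w_i,\qquad w_i'=0,\qquad V(k)=\sum_ik_iV_i\quad(k\in\RR^d).
\end{equation}
Thus $V(k)$ is the Jacobian of the macroscopic flux in direction $k$. It is a symmetric matrix (see \cite{TV} and Lemma \ref{sym}), and its eigenvalues give the sound velocities. When $d=1$ we drop the index $i$.

For a mean-zero function $f$, let
$$A_f(t)=\int_0^tf(\eta(s))\,ds,\qquad \sigma_t^2(f)=E[A_f(t)^2].$$
Suppose the conserved fields obeyed the linearized hydrodynamic equation with unit viscosity. Then the limiting variance would be a multiple of
$$\int_{|k|\le1}{\rm Re}\ f'\cdot\big(|k|^2-iV(k)\big)^{-1}f'\,dk .$$
The condition for this integral to converge suggests the following definition.

\begin{definition}
A local mean-zero function $f$ is transient if $d\ge3$, or if $f'$ lies in the range of $V(k)$ for almost every $k$. Otherwise $f$ is recurrent.
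\end{definition}

In dimension one we use a further condition. It says that a standing sound wave, if there is one, is simple and genuinely nonlinear.

\vskip .2cm
\noindent(N) Either $V$ is invertible, or its kernel is spanned by one vector $z$ and $\frac{d^2}{ds^2}E^{sz}[z\cdot W]\ne0$ at $s=0$.
\vskip .2cm

Our two main results are these.

\begin{theorem}\label{main}
Let $d\ge2$, or let $d=1$ and assume (N). If $f\neq0$ is transient, then $\sigma^2(f)=\lim_{t\to\infty}\sigma^2_t(f)/t$ exists and lies in $(0,\infty)$. Moreover, as $N\to\infty$,
$$N^{-1/2}A_f(Nt)\ \Rightarrow\ B(\sigma^2(f)t)\qquad\mbox{in }C[0,\infty),$$
where $B$ is standard Brownian motion.
\end{theorem}

\begin{theorem}\label{rec}
If $f$ is recurrent, there is $c>0$ such that for all large $t$,
$$\sup_{s\le t}\sigma_s^2(f)\ \ge\ \begin{cases}c\,t^{5/4},&d=1,\\ c\,t\log\log t,&d=2.\end{cases}$$
\end{theorem}

Together they give a criterion in which (N) does not appear.

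\begin{corollary}\label{all}
The following are equivalent.

(a) Either $d\ge3$, or $\det V(k)\ne0$ for some $k$.

(b) $\sup_{t}\sigma_t^2(f)/t<\infty$ for every local mean-zero $f$.

(c) The conclusions of Theorem \ref{main} hold for every local mean-zero $f\ne0$.
\end{corollary}

For $d\ge2$ the proof approximates $A_f$ by a martingale. For $d=1$ there is a second term, which is a function of the initial state. If the basis $\phi$ diagonalizes $V$, with eigenvalues $c_a$, then
\begin{equation}\label{var}
\sigma^2(f)=\sum_{a:\,c_a\ne0}\frac{(f'_a)^2}{|c_a|}+E[M(1)^2],
\end{equation}
where $M$ is the martingale in (\ref{final}) below.

Here are some examples.

(i) For simple exclusion, $V(k)=(1-2\rho)\,k\cdot\sum_xxp(x)$. We recover the variance bounds and invariance principle of \cite{SS}, with no large deviation estimate. By the relation between occupation times and second-class particles used there, we also recover the transience theorem of \cite{SS}.

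(ii) Let particles jump from $x$ to a vacant site $x+1$ at rate $1+\beta(\eta_{x-1}+\eta_{x+2})$, with $\beta>-1/2$. Bernoulli measures are invariant, and the process is not attractive unless $\beta=0$. All local functions are diffusive exactly when $\rho$ is not a critical point of the flux $\rho(1-\rho)(1+2\beta\rho)$.

(iii) Let $d=1$ and $\mathbb S=\{-1,0,1\}$, and let adjacent spins $(a,b)$ be interchanged at rate $\nu+(a-b)/2$, with $\nu\ge1$. If $\pi(1)=\pi(-1)$, the sound velocities are $\pm\sqrt{\pi(0)}$. Disturbances travel both ways, and all local functions are diffusive.

(iv) Consider a planar fluid of the kind studied in \cite{EMY}. For each $v\in\{\pm e_1,\pm e_2\}$, particles of velocity $v$ form a nearest-neighbor exclusion process with drift $v$ and positive rates in all directions. On-site collisions $(e_1,-e_1)\leftrightarrow(e_2,-e_2)$ conserve mass and momentum. Let all four densities equal $\rho\ne1/2$. The range of $V(k)$ is spanned by the mass and by the momentum along $k$. So the mass at a site is transient and each momentum component is recurrent, in line with the long-time tails of Alder and Wainwright \cite{AW}.

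The results fall short in two respects. We do not find the true growth rate in the recurrent case. For $d=1$ it is predicted to be $t^{4/3}$ for a genuinely nonlinear standing wave \cite{BGS}, while the exponent $5/3$ of \cite{Sp14} suggests $t^{7/5}$ for a heat mode. Also, when $d=1$ and (N) fails, we do not decide which transient functions are diffusive.

\vskip .3cm
We now state the approximation result behind Theorem \ref{main}. For $\lambda\ge0$ define
$$\|u\|_{1,\lambda}^2=\lambda\|u\|^2+D(u),\qquad \|f\|_{-1,\lambda}=\sup\{\la f,u\ra:\ u\mbox{ local},\ \|u\|_{1,\lambda}\le1\},$$
and write $\|f\|_{-1}=\|f\|_{-1,0}$. Let $H_1$ be the completion of the local functions, modulo constants, for the form $D$. Let $H_{-1}$ be its dual. Abbreviate $\tau=\tau_{e_1}$.

\begin{theorem}\label{dense}
The functions $L(h-\tau^{-1}h)$, with $h$ local, belong to $H_{-1}$ and are dense in it.
\end{theorem}

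Approximation by the range of the generator is the usual route to such limit theorems. It has been carried out under sector conditions and their graded or relaxed forms \cite{V,LY,SVY,HTV}. Here we use spatial structure in their place.

Section 3 proves Theorem \ref{dense}. Section 4 constructs the correctors and then proves Theorems \ref{main} and \ref{rec} and Corollary \ref{all}. The constants $C$ and $c$ may change from line to line.

\section{Proof of the approximation Theorem \ref{dense}}

Let $\mathcal F_\ell$ be the $\sigma$-field of the spins in $\Lambda_\ell$, and let $E_\ell$ be conditional expectation given $\mathcal F_\ell$. We prove two bounds on how fast a martingale in $\ell$ can grow, and then compare them.

\subsection{An inequality for shifts}

\begin{lemma}\label{shift}
For local $u$ and $\ell\ge1$, we have $\|E_\ell(u-\tau u)\|^2\le C\ell D(u)$.
\end{lemma}

{\it Proof.} Let $\sigma$ be the unitary operator which shifts the spins of $\Lambda_{\ell+1}$ cyclically in the first coordinate and fixes all others. Orient it so that $\sigma^{-1}h=\tau^{-1}h$ for $\mathcal F_\ell$-measurable $h$. Then $E_\ell\tau u=E_\ell\sigma u$.

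The cyclic shift is a product of $2\ell+2$ operators $\sigma^{(j)}$, each of which interchanges two adjacent layers of the cube. Each $\sigma^{(j)}$ is in turn a product of operators $\sigma_b$ over a set $B_j$ of disjoint bonds. These are commuting self-adjoint involutions, so $1-\prod_{B_j}\sigma_b\le\sum_{B_j}(1-\sigma_b)$. For a self-adjoint involution $\sigma'$ we have $\|\sigma'u-u\|^2=2\la u,(1-\sigma')u\ra$. Therefore
$$\|\sigma u-u\|^2\le(2\ell+2)\sum_j\|\sigma^{(j)}u-u\|^2\le(2\ell+2)\sum_b\|\sigma_bu-u\|^2 ,$$
and (H2) finishes the proof. \qed

It follows that $u\mapsto v_\ell=E_\ell(u-\tau u)$ extends continuously to $H_1$. The sequence $(v_\ell)$ is a martingale. For $\mathcal F_\ell$-measurable $h$, the function $h-\tau^{-1}h$ lies in $H_{-1}$, and its pairing with $u$ is $\la v_\ell,h\ra$. For local $u$ the norms $\|v_\ell\|$ are bounded. Approximating in $H_1$ and using the lemma, we get
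\begin{equation}\label{sub}
\|v_\ell\|^2=o(\ell)\qquad\mbox{for every }u\in H_1 .
\end{equation}

\subsection{A boundary estimate}

The next lemma bounds the dissipation in a box by a boundary term. The idea comes from the free energy argument of Holley and Stroock \cite{HS}. In this $L^2$ form the constant does not grow with the size of the boundary.

\begin{lemma}\label{bdry}
Let $(v_\ell)$ be an $(\mathcal F_\ell)$-martingale such that $\la v_m,Lh\ra=0$ whenever $h$ is local and $Lh$ is $\mathcal F_m$-measurable. Then
$$D(v_\ell)\le C\|v_{\ell+2R}-v_\ell\|^2\qquad\mbox{for all }\ell .$$
\end{lemma}

{\it Proof.} Take $h=v_\ell$ and $m=\ell+2R$. Since $E_\ell v_m=v_\ell$,
$$D(v_\ell)=-\la v_\ell,Lv_\ell\ra=\la v_m-v_\ell,Lv_\ell\ra=\Big\la v_m-v_\ell,\sum_x(1-E_\ell)L_xv_\ell\Big\ra .$$
Given $\mathcal F_\ell$, the function $L_xv_\ell$ depends only on the spins in $(x+\Lambda_R)\setminus\Lambda_\ell$. So the terms $(1-E_\ell)L_xv_\ell$ are orthogonal when their cubes are disjoint. Also $\|L_xv_\ell\|^2\le CD_x(v_\ell)$, by the Schwarz inequality. Hence the sum over $x$ has squared norm at most $CD(v_\ell)$, and
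$$D(v_\ell)\le C\|v_m-v_\ell\|\,D(v_\ell)^{1/2}.$$ \qed

\subsection{Proof of Theorem \ref{dense}}

Since $L$ commutes with shifts, $L(h-\tau^{-1}h)=Lh-\tau^{-1}Lh$, and this is in $H_{-1}$. Suppose that $u\in H_1$ annihilates all these functions. We must show that $u=0$.

The martingale $v_\ell=E_\ell(u-\tau u)$ satisfies the hypothesis of Lemma \ref{bdry}. By orthogonality of its increments and (\ref{sub}),
$$\sum_{\ell=1}^ND(v_\ell)\le C\|v_{N+2R}\|^2=o(N).$$
Thus $\liminf_\ell D(v_\ell)=0$.

Fix $x$. Once $x+\Lambda_R\subset\Lambda_\ell$, the operator $E_\ell$ commutes with the rate-weighted differences that define $D_x$. Martingale convergence then gives $D_x(v_\ell)\to D_x(u-\tau u)$. By Fatou's lemma, $D(u-\tau u)=0$. Hence $D_x(u)$ is unchanged when $x$ is replaced by $x+e_1$. As $\sum_xD_x(u)<\infty$, every term vanishes, and $u=0$ in $H_1$. \qed

\section{Proofs of Theorems \ref{main}, \ref{rec}, and Corollary \ref{all}}

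We begin with static estimates and a test for martingale approximation. We then treat the functions that lie outside $H_{-1}$: linear ones in $d=2$, and quadratic ones and currents in $d=1$. The main proofs come at the end. Fourier transforms are $\hat G(k)=\sum_xG(x)e^{-ik\cdot x}$, and each frequency ranges over $[-\pi,\pi]$.

\begin{lemma}\label{sym}
The matrices $V_i$ are symmetric.
\end{lemma}

{\it Proof.} Since $w_i'=0$, the quantity $\la\Phi(G),\tau_xw_i\ra$ is bounded by a constant times the values of $|\nabla G|$ near $x$. Pair the first formula of (\ref{cur}) with $\Phi(G)$ and use the second. This gives
$$\Big|\sum_{x,i}G(x)\cdot V_i^T\nabla_iG(x)\Big|\le C\|\nabla G\|^2.$$
Let $\hat G$ concentrate near $\pm k$. Then ${\rm Re}\,\big(i\,\bar\xi\cdot V(k)^T\xi\big)=O(|k|^2)$ for each $\xi\in{\bf C}^n$. The left side is linear in $k$, so it vanishes. \qed

Extend $\phi_1,\dots,\phi_n$ to an orthonormal basis of the mean-zero functions on $\mathbb S$. A {\it monomial} of degree $m$ is a product $\psi_{\bf x}=\prod_{j=1}^m\psi_j(\eta_{x_j})$ of basis functions at distinct sites. Every local mean-zero function is a linear combination of monomials. Fix $\psi_1,\dots,\psi_m$. For $F$ supported on tuples of distinct sites, put $I(F)=\sum_{\bf x}F({\bf x})\psi_{\bf x}$. The following comparison with free particles is of the type used in \cite{LQSY,B}.

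\begin{lemma}\label{free}
For $\lambda\ge0$,
$$\|I(F)\|_{-1,\lambda}^2\le C_m\int\frac{|\hat F(p)|^2}{\lambda+|p|^2}\,dp .$$
\end{lemma}

{\it Proof.} For local $u$, set $U({\bf x})=\la u,\psi_{\bf x}\ra$ on distinct tuples. Let $b{\bf x}$ be the image of ${\bf x}$ under the transposition on the bond $b$. Bessel's inequality and (H2) give
$$\sum_{\bf x}U({\bf x})^2\le m!\,\|u\|^2,\qquad \sum_{b,{\bf x}}\big(U(b{\bf x})-U({\bf x})\big)^2\le C_mD(u).$$
Extend $U$ to all of $\ZZ^{dm}$ by giving each remaining tuple the value at a nearest distinct tuple. Two distinct tuples at bounded distance are joined by a bounded number of neighbor transpositions. So the extension satisfies $\lambda\|U\|^2+\|\nabla U\|^2\le C_m\|u\|_{1,\lambda}^2$. Finally, $\la I(F),u\ra=\sum F\,U$, and we apply the Plancherel and Schwarz inequalities. \qed

Let $\gamma(s)=\int_{[-\pi,\pi]^d}(s+|q|^2)^{-1}dq$. As $s\downarrow0$, it is of order $s^{-1/2}$ in $d=1$ and $\log(1/s)$ in $d=2$.

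\begin{lemma}\label{second}
Let $w$ be local, with $Ew=0$ and $w'=0$. For $0\le\lambda\le1$,
\begin{equation}\label{est1}
\Big\|\sum_xG(x)\tau_xw\Big\|_{-1,\lambda}^2\le C\int|\hat G(k)|^2\gamma(\lambda+|k|^2)\,dk .
\end{equation}
If $d=1$, $\psi$ is a basis function, and $F(x,y)=0$ unless $|x-y|$ exceeds a constant depending on $w$ and $R$, then
\begin{equation}\label{est2}
\Big\|\sum_{x,y}F(x,y)(\tau_xw)\,\psi(\eta_y)\Big\|_{-1}^2\le C\int\frac{|\hat F(p)|^2}{|p|}\,dp .
\end{equation}
\end{lemma}

{\it Proof.} For a local mean-zero $g$, let $\bar g(a)=\sum_xE[g\,|\,\eta_x=a]$, a function on $\mathbb S$. By assumption, $\bar w$ is orthogonal to all conserved functions, including constants.

Consider the operator on $L^2(\pi)$ that sends $\psi$ to $\overline{S_0h_\psi}$, where $h_\psi=\sum_{y\in\Lambda_R}\psi(\eta_y)$. It is symmetric, with quadratic form $-D_0(h_\psi)$. Its kernel is therefore the space of conserved functions, and so $\bar w$ is in its range. Hence $w$ is a linear combination of

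(a) a function $S_0h$, where $h$ depends on the spins in $\Lambda_R$;

(b) differences $\psi(\eta_z)-\psi(\eta_0)$;

(c) monomials of degree at least two.

\noindent If each $G_x$ is a function of the spins outside $x+\Lambda_R$, then
$$\Big|\Big\la\sum_xG_x\,\tau_xS_0h,\,u\Big\ra\Big|\le C\sum_x\|G_x\|\,D_x(u)^{1/2}.$$
Take $G_x=G(x)$, or $G_x=\sum_yF(x,y)\psi(\eta_y)$. This bounds the contribution of (a) by $C\|G\|^2$ or $C\|F\|^2$, which is enough. Lemma \ref{free} gives the same bounds for (b), because the kernel gains a factor $O(|p|)$.

For (c), the transform of the kernel has modulus $|\hat G(p_1+\dots+p_m)|$ in the first case, and $|\hat F(p_1+\dots+p_m,p_{m+1})|$ in the second. Apply Lemma \ref{free} and integrate out the $m-1\ge1$ remaining frequencies. This yields the factor $\gamma(\lambda+|k|^2)$ in the first case and at most $C/|p|$ in the second. \qed

By these lemmas, every local mean-zero function is in $H_{-1}$ if $d\ge3$. If $d=2$, every such function with $w'=0$ is in $H_{-1}$. In dimension one there is a quadratic obstruction.

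\begin{lemma}\label{quad}
Let $d=1$, and let $w$ be local with $Ew=0$ and $w'=0$. There are numbers $q_{ab}$ such that
$$w-\sum_{a,b}q_{ab}\,\phi_a(\eta_0)\phi_b(\eta_1)\in H_{-1},\qquad E^\theta w=\sum_{a,b}q_{ab}\theta_a\theta_b+O(|\theta|^3).$$
\end{lemma}

{\it Proof.} Call a local function $g$ negligible if $g\in H_{-1}$ and $E^\theta g=O(|\theta|^3)$. The terms (a) and (b) above are negligible, since they have mean zero under every $E^\theta$. By Lemma \ref{free}, so are monomials of degree at least three, and differences of two monomials of degree two with the same factors. In particular, the two sites of a quadratic monomial can be moved freely. If one factor is not among the $\phi_a$, move the sites far apart and use (\ref{est2}) with $w$ equal to that factor. This shows that the monomial is negligible. Only the products $\phi_a(\eta_0)\phi_b(\eta_1)$ remain. \qed

We turn to the dynamics. We quote the following inequality, valid for any stationary Markov process with a common core for $L$ and $L^*$ (see \cite{SVY} and \cite[Lemma 2.4]{KLO}):
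$$E\sup_{s\le t}A_f(s)^2\le Ct\|f\|_{-1}^2\qquad(f\in L^2(P)\cap H_{-1}).$$
Write $f=t^{-1}g-Sg$ with $g=(t^{-1}-S)^{-1}f$, and apply this to $Sg$. We obtain
\begin{equation}\label{max}
E\sup_{s\le t}A_f(s)^2\le Ct\|f\|_{-1,1/t}^2 .
\end{equation}

For a process $X$ observed at integer times, set
$$\tn X^2=\limsup_{N\to\infty}N^{-1}E\max_{j\le N}X(j)^2 .$$
Let $\mathcal M_0$ be the space of square-integrable martingales $M$, with $M(0)=0$, whose increments $M(j+1)-M(j)$ are the time shifts of $M(1)$. It contains
$$M^g(t)=g(\eta(t))-g(\eta(0))-A_{Lg}(t)$$
for $g$ in the domain of $L$, and $E[M^g(1)^2]=2D(g)$. The space $\mathcal M_0$ is complete for the norm $\|M(1)\|$, which is equivalent to $\tn M$ by Doob's inequality. Consequently the class
$$\mathcal M=\{X:\ \tn{X-M}=0\mbox{ for some }M\in\mathcal M_0\}$$
is linear and closed under $\tn\cdot$.

\begin{proposition}\label{kv}
If $f\in L^2(P)\cap H_{-1}$, then $A_f\in\mathcal M$.
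\end{proposition}

{\it Proof.} For local $g$ we have $\tn{A_{Lg}+M^g}=0$, since $g$ is bounded. By Theorem \ref{dense} and (\ref{max}), $g$ can be chosen so that $\tn{A_f-A_{Lg}}$ is as small as we like. \qed

\begin{lemma}\label{test}
Suppose that for each large integer $N$ we have $f=-Lg_N+e_N+h_N$ in $L^2(P)$, where

(i) $g_N$ is in the domain of $L$ and in the closed span of the monomials of degree at most two;

(ii) $(g_N)$ is Cauchy for the form $D$, and $(e_N)$ is Cauchy in $H_{-1}$;

(iii) $\|g_N\|+N\|h_N\|\le CN^{1/3}$.

\noindent Then $A_f\in\mathcal M$.
\end{lemma}

{\it Proof.} For $m\le N$,
\begin{multline*}
A_f(j)-M^{g_m}(j)-A_{e_m}(j)\\
=M^{g_N-g_m}(j)+A_{e_N-e_m}(j)+A_{h_N}(j)+g_N(\eta(0))-g_N(\eta(j)).
\end{multline*}
Take the maximum over $j\le N$ and then the $L^2$ norm. The first two terms on the right give at most $\e_m\sqrt N$, where $\e_m\to0$. The third gives $O(N^{1/3})$. By hypercontractivity for polynomials of bounded degree, $\|g_N\|_{L^8}\le C\|g_N\|$. So the last two terms give $O(N^{1/8+1/3})=o(\sqrt N)$. Since $M^{g_m}+A_{e_m}\in\mathcal M$ by Proposition \ref{kv}, and $\mathcal M$ is closed, the claim follows. \qed

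We now build the two correctors.

\begin{proposition}\label{plane}
Let $d=2$, and let $\xi\in\RR^n$ lie in the range of $V(k)$ for almost every $k$. Then $A_f\in\mathcal M$ for $f=\xi\cdot\phi(\eta_0)$.
\end{proposition}

{\it Proof.} Assume $\xi\neq0$. Let $s(\omega)$ be the least modulus of a nonzero eigenvalue of $V(\omega)$, for $|\omega|=1$. Outside finitely many directions the rank of $V$ is maximal. There the product of its nonzero eigenvalues is, up to sign, a coefficient of the characteristic polynomial. This coefficient is a nonzero homogeneous polynomial $Q(\omega)$, and $s\ge c|Q|$. So $s^{-2\kappa}$ is integrable on the circle for some $\kappa\in(0,1)$.

With $\lambda=1/N$, define a real $G_N\in\ell^2$ by
$$\hat G_N(k)=\big(\lambda+|k|^{3/2}-iV(k)\big)^{-1}\xi .$$
Because $V(k)$ is symmetric and $\xi$ is in its range, for almost every $k$,
\begin{equation}\label{Gb}
|\hat G_N(k)|\le C\big(\lambda+|k|^{3/2}+|k|\,s(k/|k|)\big)^{-1}.
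\end{equation}
Put $g_N=\Phi(G_N)$ and $h_N=\lambda g_N$. By (\ref{cur}) and (\ref{jac}), $f=-Lg_N+e_N+h_N$ with
$$e_N=\Phi(F_N)+\sum_{x,i}\nabla_iG_N(x)\cdot\tau_xw_i,\qquad \hat F_N=\big(|k|^{3/2}+O(|k|^2)\big)\hat G_N .$$
The multiplier in $\hat F_N$ does not depend on $N$. By Lemma \ref{free} and (\ref{est1}),
$$D(g_N-g_m)+\|e_N-e_m\|_{-1}^2\le C\int|k|\,|\hat G_N-\hat G_m|^2\,dk .$$
By (\ref{Gb}), the integrand is at most $C|k|^{-2+\kappa}s(k/|k|)^{-2\kappa}$, which is integrable. It also tends to zero pointwise as $m,N\to\infty$. This proves (ii) of Lemma \ref{test}. Finally,
$$\|g_N\|^2\le C\int(\lambda+|k|^{3/2})^{-2}dk\le CN^{2/3},$$
which gives (iii). \qed

When $d=1$, choose the basis $\phi$ so that $V$ is diagonal, with entries $c_a$. Then $W_a=c_a\phi_a(\eta_0)+w_a$.

\begin{proposition}\label{pair}
Let $d=1$ and ${\bf c}=(c_a,c_b)\ne(0,0)$. Then $A_f\in\mathcal M$ for $f=\phi_a(\eta_0)\phi_b(\eta_1)$.
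\end{proposition}

{\it Proof.} We follow a packet of pairs of sites. It travels with the two sound velocities, widens slowly, and keeps away from the diagonal.

Let $\Theta$ be a smooth probability density on the unit disc of $\RR^2$, vanishing near its boundary. Put
$$r=s^{3/4},\qquad m(s)=-s{\bf c}\pm4r(1,0),\qquad \Theta_s(y)=r^{-2}\,\Theta\big((y-m(s))/r\big).$$
Choose the sign so that $|m_1(s)-m_2(s)|\ge4r$. Then $|y_1-y_2|\ge2r$ on the support of $\Theta_s$. Let $\theta_s({\bf x})$ be the integral of $\Theta_s$ over ${\bf x}+[0,1)^2$. For $s\ge s_0$, with $s_0$ large, define
$$f_s=I(\theta_s)=\sum_{x,y}\theta_s(x,y)\,\phi_a(\eta_x)\phi_b(\eta_y).$$
We have $\|f_s\|\le C/r$. No move changes both factors of a term in this sum. Conservation therefore gives $D(f_s)\le C\|\nabla\theta_s\|^2\le Cr^{-4}$. For the same reason, $L$ acts on each term by the Leibniz rule, and (\ref{cur}) yields
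$$Lf_s=I({\bf c}\cdot\nabla\theta_s)+b_s,$$
where
$$b_s=\sum_{x,y}\Big[\nabla_1\theta_s(x,y)\,(\tau_xw_a)\,\phi_b(\eta_y)+\nabla_2\theta_s(x,y)\,\phi_a(\eta_x)\,(\tau_yw_b)\Big].$$
The kernels $\nabla_i\theta_s$ have $\ell^1$ norm at most $C/r$ and $\ell^2$ norm at most $C/r^2$. Split the integral in (\ref{est2}) at $|p|=1/r$ to get
\begin{equation}\label{cubic}
\|b_s\|_{-1}\le Cr^{-3/2}=Cs^{-9/8}.
\end{equation}

Next, $\partial_s\Theta_s={\bf c}\cdot\nabla\Theta_s-{\rm div}(\beta_s\Theta_s)$, where $|\beta_s|\le5\dot r$ on the support. Integrating over unit squares gives
$${\bf c}\cdot\nabla\theta_s-\partial_s\theta_s=\nabla_1F_s^1+\nabla_2F_s^2,\qquad |F_s|\le C(r^{-3}+\dot r\,r^{-2})\le Cs^{-7/4}.$$
The field $F_s$ is supported within distance $2r$ of $m(s)$, so $\|F_s\|^2\le Cs^{-2}$.

Here we use ${\bf c}\ne0$. If $F_s({\bf x})\ne0$, then $|{\bf x}+s{\bf c}|\le6s^{3/4}$. Hence $s$ is comparable to $|{\bf x}|$ and lies in an interval of length $C|{\bf x}|^{3/4}$ determined by ${\bf x}$. The Schwarz inequality at each ${\bf x}$, followed by Lemma \ref{free}, gives for $s_0\le N\le N'$
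\begin{equation}\label{spread}
\Big\|\int_N^{N'}I({\bf c}\cdot\nabla\theta_s-\partial_s\theta_s)\,ds\Big\|_{-1}^2\le C\Big\|\int_N^{N'}F_s\,ds\Big\|^2\le C\int_N^\infty s^{3/4}s^{-2}\,ds\le CN^{-1/4}.
\end{equation}

Now $f=-Lg_N+e_N+h_N$, where
$$g_N=\int_{s_0}^Nf_s\,ds,\qquad h_N=f_N,\qquad e_N=f-f_{s_0}+\int_{s_0}^N(Lf_s-\partial_sf_s)\,ds .$$
The kernel of $f-f_{s_0}$ is finitely supported and sums to zero, so $f-f_{s_0}\in H_{-1}$ by Lemma \ref{free}. By (\ref{cubic}) and (\ref{spread}), $(e_N)$ is Cauchy in $H_{-1}$. Since $D(f_s)^{1/2}\le Cs^{-3/2}$, the sequence $(g_N)$ is Cauchy for $D$. Also $\|g_N\|+N\|h_N\|\le CN^{1/4}$. Lemma \ref{test} applies. \qed

The last ingredient is that, in one dimension, the current through a bond is determined to leading order by the initial state. For exclusion this is due to Ferrari and Fontes \cite{FF}. The argument below is the standard one for fluctuations on the Euler scale \cite{Sp91}. Put
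$$Y_a(t)=\sum_{-c_at<x\le0}\phi_a(\eta_x(0))-\sum_{0<x\le-c_at}\phi_a(\eta_x(0)).$$
At most one of these sums is nonempty.

\begin{proposition}\label{current}
If $d=1$, then $A_{W_a}-Y_a\in\mathcal M$ for every $a$.
\end{proposition}

{\it Proof.} Let $J^x(t)$ be the net flow of $\phi_a$ across the bond $(x,x+1)$ up to time $t$, minus its mean. Then $J^0-A_{W_a}\in\mathcal M_0$, so it suffices to prove that $\tn{J^0-Y_a}=0$. In this proof $G$ is scalar and $\Phi(G)=\sum_xG(x)\phi_a(\eta_x)$. We first show that, in $L^2$,
\begin{equation}\label{euler}
\Phi\big(\varphi(\cdot/t)\big)(\eta(t))-\Phi\big(\varphi(\cdot/t+c_a)\big)(\eta(0))=o(\sqrt t)
\end{equation}
for piecewise smooth $\varphi$ of compact support. By stationarity and approximation, we may take $\varphi$ smooth.

Apply Dynkin's formula to $\Phi(G_s)$, where $G_s(x)=\varphi\big((x+c_a(t-s))/t\big)$. The martingale has variance $O(1)$. The integral of $\Phi(\partial_sG_s+c_a\nabla G_s)$ has norm $O(t^{-1/2})$. The remaining term is
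$$\int_0^t\sum_x\nabla G_s(x)\,\tau_xw_a(\eta(s))\,ds.$$
Split $[0,t]$ into $m$ equal parts and freeze $G_s$ on each. The error has norm at most $C\sqrt t/m$. By (\ref{max}) and (\ref{est1}), each frozen integral has variance at most $Ct\,\gamma(1/t)\,t^{-1}\le C\sqrt t$. Let $t\to\infty$ and then $m\to\infty$ to obtain (\ref{euler}).

Now let $\varphi(x)=1_{\{x>0\}}\chi(\e x)$, where $0<\e\le1$ and $\chi$ is smooth, of compact support, and equal to $1$ on $[-1,1]$. With $G=\varphi(\cdot/t)$ and $t\ge1$, conservation gives
\begin{equation}\label{ramp}
J^0(t)=\Phi(G)(\eta(t))-\Phi(G)(\eta(0))-\sum_{x>0}\nabla G(x)J^x(t).
\end{equation}
The last sum has $L^4$ norm at most $C\sqrt{\e t}$. Indeed, its compensator is a time integral of sums of finitely dependent variables, with $\sum_{x>0}|\nabla G(x)|^2\le C\e/t$. Its martingale part has jumps $O(\e/t)$ and predictable variation $O(\e)$.

The function $\varphi(\cdot+c_a)-\varphi$ differs in $L^2(\RR)$ by $O(\sqrt\e)$ from the signed indicator that defines $Y_a$. So (\ref{euler}) and (\ref{ramp}), with $\e\downarrow0$, show that $X=J^0-Y_a$ satisfies $\|X(t)\|=o(\sqrt t)$.

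Taking $\e=1$ in (\ref{ramp}) gives $\|J^0(t)\|_{L^4}\le C\sqrt t$ for $t\ge1$. By stationarity, $E|X(j)-X(i)|^4\le C(j-i)^2$ for integers $i<j$. The same bound then holds for the maximum of the increments over $[i,j]$, by the maximal inequality of \cite{Mo}. Divide $[0,N]$ into $m$ blocks. At the endpoints, $X=o(\sqrt N)$. The largest oscillation within a block has fourth moment at most $CN^2/m$. Hence $\tn X=0$. \qed

We will also need a lower bound, which is the variational bound of \cite{LQSY}. Let $u=(\lambda-L)^{-1}f$ and $\mathcal G_\lambda(f)=\la f,u\ra=\|u\|_{1,\lambda}^2$. By the Markov property,
\begin{equation}\label{lap}
\int_0^\infty e^{-\lambda t}\sigma_t^2(f)\,dt=2\lambda^{-2}\,\mathcal G_\lambda(f).
\end{equation}
Let $g$ be local, or of the form $\Phi(G)$ with $G\in\ell^2$. Then $\la f,g\ra=\la u,(\lambda-L^*)g\ra$, and $L^*=2S-L$. Therefore
\begin{equation}\label{low}
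\la f,g\ra^2\le C\,\mathcal G_\lambda(f)\,\big(\|g\|_{1,\lambda}^2+\|Lg\|_{-1,\lambda}^2\big).
\end{equation}

\vskip .3cm
{\bf Proof of Theorem \ref{main}.} If $d\ge3$, then $f\in H_{-1}$, so $A_f\in\mathcal M$ by Proposition \ref{kv}. If $d=2$, write $f=f'\cdot\phi(\eta_0)+w$. Then $w\in H_{-1}$, and $A_f\in\mathcal M$ by Propositions \ref{kv} and \ref{plane}.

Let $d=1$. By transience, $f'=V\alpha$ for some $\alpha$. The function $w=f-\alpha\cdot W$ has $w'=0$. If $V$ has a kernel, (N) lets us add a multiple of $z$ to $\alpha$ so that $E^{sz}w=O(s^3)$. (A quadratic term is traded for a current in the same way in \cite{SS}.) In Lemma \ref{quad} we then have $q_{ab}=0$ whenever $c_a=c_b=0$. Propositions \ref{kv} and \ref{pair} give $A_w\in\mathcal M$.

Together with Proposition \ref{current}, this shows that in every dimension there is $M\in\mathcal M_0$ with
\begin{equation}\label{final}
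\tn{A_f-M-\alpha\cdot Y}=0,
\end{equation}
where the term $\alpha\cdot Y$ is absent if $d\ge2$.

The process $Y$ is a function of $\eta(0)$, so it is orthogonal to $M$. Since $f$ is bounded, noninteger times make no difference. Hence $\sigma_t^2(f)/t$ converges to $E[M(1)^2]$ if $d\ge2$, and to (\ref{var}) if $d=1$.

By ergodicity, the hypotheses of the martingale invariance principle hold for $M$ conditionally on almost every $\eta(0)$. The conditional limit is a Brownian motion with variance $E[M(1)^2]$. By Donsker's theorem, the rescaled $Y_a$ converge jointly to independent Brownian motions with variances $|c_a|$. The limits of $M$ and $Y$ are independent, because the first convergence holds conditionally. Now (\ref{final}) gives the invariance principle.

For positivity, use (\ref{low}) with $g=f-\tau f$. We have $\la f,g\ra=\|g\|^2/2>0$, and $Lg\in H_{-1}$ by Theorem \ref{dense}. So $\mathcal G_\lambda(f)$ is bounded away from zero as $\lambda\downarrow0$. By (\ref{lap}), it converges to $\sigma^2(f)/2$. \qed

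\vskip .3cm
{\bf Proof of Theorem \ref{rec}.} We use the linear test functions of \cite{B,S06}, restricted to the standing waves. Let $\Pi(k)$ be the orthogonal projection onto the kernel of $V(k)$. It is even in $k$ and depends only on the direction of $k$. Since $f$ is recurrent, $|\Pi(k)f'|^2$ has positive average over directions. Put
$$m_\lambda(k)=\lambda+|k|^2\gamma(\lambda+|k|^2),\qquad \hat G(k)=1_{\{|k|\le\delta\}}\frac{\Pi(k)f'}{m_\lambda(k)},\qquad K_\lambda=\int_{|k|\le\delta}\frac{dk}{m_\lambda(k)},$$
and let $g=\Phi(G)$.

The transform of $x\mapsto\la f,\phi(\eta_x)\ra$ is $f'+O(|k|)$, and $m_\lambda$ is radial. So $\la f,g\ra\ge cK_\lambda$ if $\delta$ is fixed small enough. Since $V(k)\hat G(k)=0$, formulas (\ref{cur}) and (\ref{jac}) give
$$Lg=\Phi(F)+\sum_{x,i}\nabla_iG(x)\cdot\tau_xw_i,\qquad |\hat F|\le C|k|^2|\hat G|.$$
By Lemma \ref{free} and (\ref{est1}),
$$\|g\|_{1,\lambda}^2+\|Lg\|_{-1,\lambda}^2\le C\int m_\lambda|\hat G|^2dk\le CK_\lambda .$$
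Thus (\ref{low}) gives $\mathcal G_\lambda(f)\ge cK_\lambda$.

For $d=1$ we have $m_\lambda\le\lambda+Ck^2\lambda^{-1/2}$, so $K_\lambda\ge c\lambda^{-1/4}$. For $d=2$ we have $m_\lambda\le C|k|^2\log(1/|k|)$ when $\sqrt\lambda\le|k|\le\delta$, so $K_\lambda\ge c\log\log(1/\lambda)$.

By stationarity, $\sigma_r(f)\le(1+r/t)\sup_{s\le t}\sigma_s(f)$ for all $r\ge0$. Insert this in (\ref{lap}) with $\lambda=1/t$. We get $\sup_{s\le t}\sigma_s^2(f)\ge c\,t\,K_{1/t}$, as claimed. \qed

\vskip .3cm
{\bf Proof of Corollary \ref{all}.} Assume (a). If $d\le2$, the polynomial $\det V(k)$ is nonzero almost everywhere, so every $f$ is transient. If $d=1$, condition (N) also holds. Theorem \ref{main} then gives (c). Clearly (c) implies (b).

If (a) fails, then $d\le2$ and $V(k)$ has a kernel for every $k$. So for some $a$, the $a$th coordinate vector lies outside the range of $V(k)$ on a set of positive measure. The function $\phi_a(\eta_0)$ is then recurrent, and (b) fails by Theorem \ref{rec}. \qed

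\end{document}
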